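\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\begin{center}
{\bf \Large Rigidity of the Arc Complex from a Single Polygon}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper, we give a short proof of the theorem of Irmak and McCarthy that injective simplicial self-maps of the arc complex of a compact, connected, orientable surface with boundary come from homeomorphisms. We cut the surface open into one polygon. The given map acts on the diagonals as an isomorphism of polygons, and this isomorphism respects the pairing of the sides. We also recover the automorphism group of the arc complex for every such surface.
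\end{abstract}

\section{Introduction}

Throughout, $R$ is a compact, connected, oriented surface with genus $g$ and $b\geq 1$ boundary components. We write $\Gamma^*(R)$ for its {\it extended mapping class group}, which consists of all self-homeomorphisms up to isotopy. A properly embedded arc is {\it essential} if no homotopy keeping its ends on $\partial R$ pushes it into $\partial R$. The vertices of the {\it arc complex} $\A(R)$ are the isotopy classes of essential arcs, and a set of vertices spans a simplex when its members have disjoint representatives. Homeomorphisms act on arcs, which gives a homomorphism $\rho:\Gamma^*(R)\to\Aut(\A(R))$.

We give a new proof of the two main results of Irmak--McCarthy \cite{IM}:

\begin{theorem}\label{main}
For every injective simplicial map $\lambda:\A(R)\to\A(R)$ there is a homeomorphism $H:R\to R$ such that $\lambda([A])=[H(A)]$ for all essential arcs $A$.
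\end{theorem}

\begin{theorem}\label{aut}
The homomorphism $\rho$ is onto. If $(g,b)$ is $(0,1)$, $(0,2)$, $(0,3)$ or $(1,1)$, its kernel is the center of $\Gamma^*(R)$. In all other cases it is an isomorphism.
\end{theorem}

The model for these results is Ivanov's theorem on automorphisms of the curve complex in \cite{Iv}, extended to low genus by Korkmaz in \cite{K} and Luo in \cite{L}. Ivanov's strategy is to find a homeomorphism that agrees with the given map on one triangulation, and then to spread the agreement by elementary moves. Irmak--McCarthy carried this out for the arc complex by building the homeomorphism one triangle at a time. They show by case analysis that embedded triangles are preserved, then treat non-embedded triangles, and then check orientations in three configurations of adjacent triangles. Irmak followed this plan for nonorientable surfaces in \cite{Ir}, and Shinkle adapted it to construct finite rigid sets in \cite{Sh}. Disarlo treated surfaces with marked points on the boundary in \cite{D}, after recognizing several types of arcs from their links. Tests for triangles and for orientations also underlie the work of Disarlo--Randecker--Tang on saddle connection complexes in \cite{DRT}.

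We keep Ivanov's strategy, but build the homeomorphism on a single polygon. The general case then needs no characterization of triangles, no distinction between embedded and non-embedded ones, and no comparison of orientations. Their place is taken by one observation, used twice: a median of a triangle crosses every segment that shares no side with it (Proposition \ref{median}). Besides textbook surface topology, the only result we quote is the connectivity of triangulations under elementary moves, which is also quoted in \cite{IM}.

Some ingredients are borrowed, although we include their proofs. Proposition \ref{moves} is the standard argument of \cite{Iv} and \cite{IM}. The second half of the proof of Proposition \ref{dihedral} is the known proof that symmetries of the associahedron are dihedral (see \cite[Lemma 2.2]{CSZ} by Ceballos--Santos--Ziegler). Proposition \ref{labels} uses the relation between commuting elementary moves and arcs with no common triangle, which is familiar from flip graphs (see \cite{KP} by Korkmaz--Papadopoulos and \cite{AKP} by Aramayona--Koberda--Parlier). Finally, a decomposition into one polygon is dual to a rose, and roses play a comparable part in the work of Bridson--Vogtmann on outer space in \cite{BV}.

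\section{Elementary Moves and Small Surfaces}

In this section we fix notation and settle the four special surfaces of Theorem \ref{aut}. All other surfaces are treated together in Section \ref{polygons}. From now on, $\lambda:\A(R)\to\A(R)$ is an injective simplicial map.

Collapse each component of $\partial R$ to a marked point, and call the resulting closed surface $S$. This changes neither the arc complex, nor the extended mapping class group, nor the action. So we work on $S$, with arcs ending at marked points and homeomorphisms permuting the marked points. Put $N=4g+2b-4$. Unless $R$ is a disc or an annulus we have $N\geq 2$, and we assume this until Theorem \ref{small}. Fix a complete hyperbolic metric of finite area on the complement of the marked points. We use the following standard facts (see \cite[Chapter 1]{FM} and \cite[Sections 2 and 3]{FST}).

\begin{enumerate}
\item[(a)] Each vertex of $\A(R)$ has a unique geodesic representative, which is simple. A set of vertices is a simplex exactly when these geodesics are pairwise disjoint. We identify vertices with their geodesics and call them {\it arcs}. Common endpoints do not count as intersections.

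\item[(b)] Each simplex lies in a maximal one, called a {\it triangulation}. Every triangulation has $3N/2$ arcs and cuts $S$ into $N$ ideal triangles. Whenever we cut along an arc $a$, we give the {\it label} $a$ to the two sides that result.

\item[(c)] An arc $a$ of a triangulation $T$ is {\it flippable} if the two sides labeled $a$ belong to different triangles. Glued along $a$, these triangles form a quadrilateral, whose other diagonal we denote by $a^*$. Replacing $a$ by $a^*$ is an {\it elementary move}. It gives the only triangulation other than $T$ that contains $T\setminus\{a\}$. If $a$ is not flippable, no other triangulation contains $T\setminus\{a\}$.
\end{enumerate}

Note that $a^*$ crosses $a$ once and meets no other arc of $T$.

\begin{theorem}[Mosher \cite{Mos}, Hatcher \cite{Hat}]\label{connected}
One can pass from any triangulation of $S$ to any other by finitely many elementary moves.
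\end{theorem}

\begin{prop}\label{moves}
Let $T$ be a triangulation.
\begin{enumerate}
\item[(i)] $\lambda(T)$ is a triangulation. If $a$ is flippable in $T$, then $\lambda(a)$ is flippable in $\lambda(T)$ and $\lambda(a^*)=\lambda(a)^*$.
\item[(ii)] A homeomorphism whose action on $\A(R)$ agrees with $\lambda$ on every arc of $T$ induces $\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
By injectivity, $\lambda$ takes a triangulation to a simplex with $3N/2$ arcs, that is, to a triangulation. The images of $T$ and $(T\setminus\{a\})\cup\{a^*\}$ are different triangulations containing $\lambda(T)\setminus\{\lambda(a)\}$, so (c) gives (i). By (i), two injective simplicial maps that agree on a triangulation still agree after an elementary move. Every arc lies in a triangulation, so Theorem \ref{connected} gives (ii).
\end{proof}

We also record the familiar fact that an oriented surface glued from polygons is determined by the labels of the sides.

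\begin{prop}\label{glue}
Suppose that the simplices $\sigma$ and $\lambda(\sigma)$ both cut $S$ into polygons. Let $F$ be a homeomorphism from the first union of polygons to the second which, for all $a\in\sigma$, takes the sides labeled $a$ to the sides labeled $\lambda(a)$. If $F$ preserves orientation everywhere or reverses it everywhere, then after an isotopy respecting the sides it descends to a homeomorphism of $S$.
\end{prop}

\begin{proof}
Since $S$ is oriented, every gluing map between paired sides reverses their boundary orientations. Let $s$ and $t$ be paired. Transporting $F|_s$ by the gluing maps gives a homeomorphism $t\to F(t)$ with the same effect on orientation as $F|_t$, hence isotopic to $F|_t$. Perform this isotopy for each pair, and extend it over the polygons. Then $F$ commutes with the gluings.
\end{proof}

\begin{theorem}\label{small}
Theorems \ref{main} and \ref{aut} hold when $(g,b)$ is $(0,1)$, $(0,2)$, $(0,3)$ or $(1,1)$.
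\end{theorem}

\begin{proof}
We use the classical descriptions of $\Gamma^*(R)$ for these surfaces (see \cite[Section 2.2]{FM} for the orientation preserving subgroups).

Case (i): $R$ is a disc or an annulus. Then $\A(R)$ has at most one vertex, so $\lambda$ is the identity and $\ker\rho=\Gamma^*(R)$. This group is $\mathbb{Z}_2$ or $\mathbb{Z}_2\times\mathbb{Z}_2$, so it equals its center.

Case (ii): $R$ is a pair of pants or a torus with one hole, so $N=2$. View $S$ as a doubled triangle, or as a square torus with a diagonal. This gives a triangulation $T$ whose three arcs are flippable. By Proposition \ref{moves}, the arcs of $\lambda(T)$ are flippable too. So, in both triangulations, each of the two triangles carries all three labels. Map the two triangles of $T$ to the two triangles of $\lambda(T)$, matching labels according to $\lambda$. Two oriented triangles glue to a torus if they carry their labels in the same cyclic order, and to a sphere otherwise. The surface is the same for $T$ and $\lambda(T)$, so our two maps both preserve or both reverse orientation. By Propositions \ref{glue} and \ref{moves}, a homeomorphism induces $\lambda$. In particular, $\rho$ is onto.

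For the pair of pants, $\Gamma^*(R)=\Sigma_3\times\mathbb{Z}_2$. The first factor permutes the arcs of $T$ faithfully. The second is generated by the reflection exchanging the triangles, which fixes the arcs of $T$ and hence all arcs. For the torus, $\Gamma^*(R)=GL(2,\mathbb{Z})$ acts on arcs as on primitive vectors up to sign. So $\ker\rho$ is $\mathbb{Z}_2$ or $\{\pm I\}$ respectively, which in each case is the center.
\end{proof}

\section{Polygons}\label{polygons}

In this section $R$ is none of the four special surfaces, so $N\geq 4$. We begin with the observation on which the proof rests.

\begin{prop}\label{median}
Let $T$ be a triangulation, and let $X$ be a union of pairwise disjoint arcs not in $T$. If $X$ meets each arc of $T$ at most once, then the segments into which $T$ cuts $X$ lie in distinct triangles.
\end{prop}

\begin{proof}
A segment either joins two sides of its triangle, or is a {\it median}, joining a side to the opposite vertex. Suppose that two segments lie in one triangle. By hypothesis, no side contains an end of both. There are only three sides, so one segment is a median. The other either joins the two remaining sides, or is a median from one of them. In both cases the segments cross, which is impossible because $X$ is embedded.
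\end{proof}

Take any triangulation and delete the $N-1$ arcs dual to a spanning tree of its dual graph. What remains is a simplex $\sigma$ that cuts $S$ into one ideal polygon $P$, with $n=N+2\geq 6$ sides. We fix $\sigma$ and $P$ for the rest of the paper. Vertices and sides of $P$ are always those of the polygon before gluing.

The arcs disjoint from $\sigma$ are exactly the diagonals of $P$. Different diagonals are different geodesics, so they are different vertices of $\A(R)$. The diagonals of any triangulation of $P$, together with $\sigma$, form a triangulation of $S$. For a vertex $v$ of $P$, let $e_v$ be the {\it short diagonal} joining the two neighbors of $v$. The $n$ short diagonals are distinct, and
\begin{equation}\label{short}
\text{a diagonal crosses $e_v$ if and only if it ends at $v$.}
\end{equation}

Two crossing diagonals of $P$ are the diagonals of a quadrilateral in $P$. After triangulating the rest of $P$, we see that they are exchanged by an elementary move. So, by Proposition \ref{moves},
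\begin{equation}\label{once}
\text{$\lambda$ takes crossing diagonals of $P$ to arcs that cross exactly once.}
\end{equation}

\begin{prop}\label{polygon}
The simplex $\lambda(\sigma)$ cuts $S$ into one polygon $P'$ with $n$ sides.
\end{prop}

\begin{proof}
Choose a vertex $v$ of $P$. Let $D$ be the set of the $N-1$ diagonals ending at $v$, and let $T=\sigma\cup D$. The arc $\lambda(e_v)$ is disjoint from $\lambda(\sigma)$, and by (\ref{short}) and (\ref{once}) it crosses each arc of $\lambda(D)$ exactly once. So $\lambda(T)$ cuts it into $N$ segments. By Proposition \ref{median}, it passes through each of the $N$ triangles of $\lambda(T)$ exactly once. Thus the arcs of $\lambda(D)$ join these triangles in a chain, and gluing along them gives an $(N+2)$-gon.
\end{proof}

\begin{prop}\label{dihedral}
There is a bijection $f$ from the vertices of $P$ to those of $P'$ which takes sides to sides, and such that $\lambda$ takes each diagonal $uv$ to the diagonal $f(u)f(v)$.
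\end{prop}

\begin{proof}
The map $\lambda$ injects the diagonals of $P$ into the diagonals of $P'$. These finite sets have the same size, so it is a bijection between them. It preserves disjointness because it is simplicial, and it preserves crossing by (\ref{once}).

A diagonal with $p$ vertices on one side and $n-2-p$ on the other crosses $p(n-2-p)$ diagonals. This number is least exactly for the short diagonals. So there is a bijection $f$ of vertices such that $\lambda(e_v)$ is the short diagonal $e_{f(v)}$ of $P'$. By (\ref{short}), a diagonal $d$ ends at $v$ if and only if $\lambda(d)$ ends at $f(v)$. Hence $\lambda(uv)=f(u)f(v)$. Thus $f$ maps the pairs of nonadjacent vertices onto the pairs of nonadjacent vertices, and so it takes sides to sides.
\end{proof}

\begin{prop}\label{labels}
Let $s$ be a side of $P$ and let $a\in\sigma$. If $f(s)$ is labeled $\lambda(a)$, then $s$ is labeled $a$.
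\end{prop}

\begin{proof}
Suppose instead that the two sides $t_1$, $t_2$ labeled $a$ both differ from $s$. Since $P$ is not a triangle, one of them, say $t_1$, is adjacent to a side other than $s$, $t_1$, $t_2$. Cut off the triangle spanned by $t_1$ and that side. In the polygon that remains, $t_2$ is adjacent to a side other than $s$. Cut off the triangle spanned by $t_2$ and that side. We are left with a polygon $Q$ having $n-2\geq 4$ sides, one of which is $s$. Triangulating $Q$ gives a triangulation $T\supset\sigma$ of $S$. The triangle containing $s$ has a side $d$ which is a diagonal of $Q$.

Both $a$ and $d$ are flippable in $T$. The arc $a^*$ runs in the two triangles that were cut off, and $d^*$ runs inside $Q$, so they are disjoint. By Proposition \ref{moves}, $\lambda(a)^*$ and $\lambda(d)^*$ are disjoint as well. Their union meets $\lambda(a)$ once, $\lambda(d)$ once, and no other arc of $\lambda(T)$. But by Proposition \ref{dihedral}, $f(s)$ and $\lambda(d)$ are sides of one triangle of $\lambda(T)$. As $f(s)$ is labeled $\lambda(a)$, both $\lambda(a)^*$ and $\lambda(d)^*$ pass through this triangle. This contradicts Proposition \ref{median}.
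\end{proof}

\begin{theorem}\label{general}
If $N\geq 4$, then $\lambda$ is induced by a homeomorphism.
\end{theorem}

\begin{proof}
Extend $f$ to a homeomorphism $F:P\to P'$. It matches labels by Proposition \ref{labels}. Since $P$ is connected, Proposition \ref{glue} applies, and we may assume that $F$ descends to a homeomorphism $H$ of $S$. Then $H(a)=\lambda(a)$ for all $a\in\sigma$. For a diagonal $d$ of $P$, the arcs $F(d)$ and $\lambda(d)$ have the same endpoints in the disc $P'$, so they are isotopic. Hence $H$ agrees with $\lambda$ on any triangulation containing $\sigma$. By Proposition \ref{moves}, it induces $\lambda$.
\end{proof}

\begin{rem}
This argument uses only that the target surface is orientable and has the same value of $N$. So, for $N\geq 4$, it applies unchanged to injective simplicial maps $\A(R)\to\A(R')$ with $\chi(R')=\chi(R)$. That extension is due to Shinkle \cite{Sh}.
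\end{rem}

\begin{theorem}\label{faithful}
If $N\geq 4$, then $\rho:\Gamma^*(R)\to\Aut(\A(R))$ is an isomorphism.
\end{theorem}

\begin{proof}
Theorem \ref{general} shows that $\rho$ is onto. Let $H$ be a homeomorphism fixing every vertex of $\A(R)$. Two systems of disjoint, pairwise nonisotopic essential arcs which are isotopic arc by arc are ambiently isotopic \cite[Section 2.3]{FM}. So we may assume that $H$ preserves each arc of $\sigma$. It then induces a homeomorphism $F$ of $P$, which takes $e_v$ to an arc isotopic to $e_{F(v)}$. The short diagonals are distinct vertices of $\A(R)$, so $F$ fixes every vertex of $P$. Hence $H$ preserves the direction of each arc of $\sigma$, and after an isotopy it fixes these arcs pointwise. Now $F$ is the identity on $\partial P$. By the Alexander trick, $F$ is isotopic to the identity relative to $\partial P$, and so $H$ is isotopic to the identity.
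\end{proof}

Theorems \ref{small}, \ref{general} and \ref{faithful} together prove Theorems \ref{main} and \ref{aut}.

\begin{thebibliography}{99}

\bibitem{AKP} J. Aramayona, T. Koberda and H. Parlier, {\it Injective maps between flip graphs}, Ann. Inst. Fourier 65 (2015), 2037--2055.

\bibitem{BV} M. R. Bridson and K. Vogtmann, {\it The symmetries of outer space}, Duke Math. J. 106 (2001), 391--409.

\bibitem{CSZ} C. Ceballos, F. Santos and G. M. Ziegler, {\it Many non-equivalent realizations of the associahedron}, Combinatorica 35 (2015), 513--551; arXiv:1109.5544.

\bibitem{D} V. Disarlo, {\it Combinatorial rigidity of arc complexes}, arXiv:1505.08080.

\bibitem{DRT} V. Disarlo, A. Randecker and R. Tang, {\it Rigidity of the saddle connection complex}, arXiv:1810.00961.

\bibitem{FM} B. Farb and D. Margalit, {\it A Primer on Mapping Class Groups}, Princeton University Press, 2012.

\bibitem{FST} S. Fomin, M. Shapiro and D. Thurston, {\it Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math. 201 (2008), 83--146.

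\bibitem{Hat} A. Hatcher, {\it On triangulations of surfaces}, Topology Appl. 40 (1991), 189--194.

\bibitem{Ir} E. Irmak, {\it Injective simplicial maps of the complex of arcs on nonorientable surfaces}, Algebr. Geom. Topol. 9 (2009), 2055--2077.

\bibitem{IM} E. Irmak and J. D. McCarthy, {\it Injective simplicial maps of the arc complex}, Turkish J. Math. 34 (2010), 339--354; arXiv:math/0606612.

\bibitem{Iv} N. V. Ivanov, {\it Automorphisms of complexes of curves and of Teichm\"uller spaces}, Internat. Math. Res. Notices (1997), no. 14, 651--666.

\bibitem{K} M. Korkmaz, {\it Automorphisms of complexes of curves on punctured spheres and on punctured tori}, Topology Appl. 95 (1999), 85--111.

\bibitem{KP} M. Korkmaz and A. Papadopoulos, {\it On the ideal triangulation graph of a punctured surface}, Ann. Inst. Fourier 62 (2012), 1367--1382.

\bibitem{L} F. Luo, {\it Automorphisms of the complex of curves}, Topology 39 (2000), 283--298.

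\bibitem{Mos} L. Mosher, {\it Tiling the projective foliation space of a punctured surface}, Trans. Amer. Math. Soc. 306 (1988), 1--70.

\bibitem{Sh} E. Shinkle, {\it Finite rigid sets in arc complexes}, Algebr. Geom. Topol. 20 (2020), 3127--3145.

\end{thebibliography}

\end{document}
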